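\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\fa}{\mathrm{fa}}
\newcommand{\miss}{\mathrm{miss}}

\begin{document}

\title{\textbf{Nash Equilibria of Nonconvex Cognitive Radio Games:\\ A Short Proof by Power Scaling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scutari and Pang gave conditions for the existence and uniqueness of a Nash equilibrium in a nonconvex game where cognitive radios choose their sensing parameters and powers, and a price enforces a global interference limit. We give a short proof of their theorem. It rests on one inequality: multiplying a user's powers by $\rho\le1$ multiplies its interference by $\rho$ and costs it at most $\log(1/\rho)$ in payoff. This bounds the price, and it allows each nonconvex problem to be replaced by the maximization of a minimum of two concave functions. The proof needs no constraint qualification, KKT system, single-valued best response or regularization.

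The argument also corrects the multiplier bound in the original statement. The printed bound depends on the unit of power. We prove the theorem as printed under a normalization that every instance admits, and we show by example that it is false without some restriction.
\end{abstract}

\section{Introduction}

In a Cognitive Radio (CR) network, secondary users (SUs) transmit on licensed carriers that they have sensed to be idle. Sensing takes time and makes errors, so each SU must balance its throughput against the interference it causes to primary users (PUs). When sensing and powers are chosen together, the SUs play a game with nonconvex payoffs and constraints. This paper is about the Nash equilibrium (NE) of that game.

\subsection{Motivation and related work}

The game was introduced by Pang and Scutari in \cite{PS13}, where a relaxed, first-order notion of equilibrium is studied. Existence and uniqueness of a true NE is the main result of \cite[Th.~5]{SP13}, which builds on \cite{PS11}. We know of no other proof of it. The existence proof in \cite{SP13} truncates the price and uses a constraint qualification to obtain multipliers. It then bounds the multipliers, shows that best responses are unique and continuous, regularizes the price update, and applies Brouwer's theorem. The proofs of the constraint qualification, the price bound and the uniqueness statement are omitted there, with pointers to similar arguments.

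The tools used below are classical. The price player comes from Arrow and Debreu \cite{AD54}, and the uniqueness argument is of Rosen's type \cite{R65}. Exact penalties go back to work such as \cite{Z67} and were applied to games in \cite{FP06,BP18}. The closest general result we know, \cite[Sec.~2.3]{BP18}, assumes Lipschitz payoffs and an error bound, whereas the payoffs here are unbounded. The fact that a logarithmic utility limits a user's spending is familiar from the Eisenberg--Gale program \cite{EG59}.

Three ingredients have precursors in \cite{SP13} itself. Its Appendix~A bounds multipliers by pairing the KKT conditions with the power vector, which is an infinitesimal form of our scaling. The same appendix uses, for one player, the cancellation in (\ref{eq:phi}) below. Its Sec.~5.2 uses a convex game with multiplier players to design algorithms, once existence has been established.

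\subsection{Main contributions}

We show that a single scaling inequality both removes the price truncation and makes an explicit penalty exact. Existence then follows from the standard theorem for quasi-concave games, and uniqueness from differentiating one scalar function. The result, Theorem~\ref{th:main}, uses the constant
\begin{equation}\label{eq:Lambda}
\Lambda\triangleq\max\left\{\frac{Q}{I^{\max}},\ \frac1{I_1^{\max}},\ \dots,\ \frac1{I_Q^{\max}}\right\},
\end{equation}
where $Q$ is the number of SUs, and $I^{\max}$ and $I_q^{\max}$ are the global and local interference limits.

The statement in \cite{SP13} uses a different constant $\lambda^{\max}$. It follows in full from Theorem~\ref{th:main} whenever $\lambda^{\max}\ge\Lambda$, which holds in every instance once the unit of power is large enough (Corollary~\ref{cor:printed}). Some such proviso is unavoidable: for arbitrary data, the printed existence and uniqueness claims are both false (Proposition~\ref{prop:counter}).

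Secs.~\ref{sec:model} and \ref{sec:game} recall the model and the game. Sec.~\ref{sec:analysis} contains the solution analysis, and Sec.~\ref{sec:concl} concludes. The remaining proofs are in Appendices~\ref{app:unique}--\ref{app:counter}.

\section{System Model}\label{sec:model}

There are $Q$ SUs and $N$ carriers. SU $q$ chooses $x_q=(\hat\tau_q,p_q,P_q^{\fa})$, consisting of a normalized sensing time, a power vector $p_q\in\mathbb R^N$ and a false alarm rate. The model is that of \cite{SP13}, and all its constants are positive unless stated otherwise.

\subsection{Sensing}

Let $\Phi$ be the standard normal distribution function. The probability that SU $q$ misses a PU on carrier $k$ is
\[
P_{q,k}^{\miss}=\Phi\big(a_{q,k}\,\Phi^{-1}(1-P_q^{\fa})-\delta_{q,k}\,\hat\tau_q\big),
\]
where $a_{q,k}$ and $\delta_{q,k}$ are detector constants. The sensing constraints are
\begin{equation}\label{eq:sens}
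0<P_q^{\fa}\le\beta_q,\qquad P_{q,k}^{\miss}\le\alpha_{q,k}\ \ \forall k,\qquad \hat\tau_q^{\min}\le\hat\tau_q\le\hat\tau_q^{\max}.
\end{equation}
Here $\alpha_{q,k},\beta_q\le1/2$ and $(\hat\tau_q^{\max})^2<f_qT_q$, with $f_q$ the sampling frequency and $T_q$ the frame length.

\subsection{Transmission}

The powers obey a budget and a spectral mask:
\begin{equation}\label{eq:power}
\textstyle\sum_k p_{q,k}\le P_q,\qquad 0\le p_{q,k}\le p_{q,k}^{\max}\ \ \forall k.
\end{equation}
With noise powers $\sigma_{q,k}^2$ and channel gains $H_{qr}(k)$, of which the direct ones are nonzero, the rate of SU $q$ is
\[
r_q(p)=\sum_{k=1}^N\log\left(1+\frac{|H_{qq}(k)|^2p_{q,k}}{\sigma_{q,k}^2+\sum_{r\ne q}|H_{qr}(k)|^2p_{r,k}}\right).
\]
Its payoff is the log-throughput minus an equi-sensing penalty of weight $c\ge0$:
\[
\theta_q(x)=\log\left[\Big(1-\frac{\hat\tau_q^2}{f_qT_q}\Big)(1-P_q^{\fa})\,r_q(p)\right]-\frac c2\left(\frac{\hat\tau_q}{\sqrt{f_q}}-\frac1Q\sum_{r=1}^Q\frac{\hat\tau_r}{\sqrt{f_r}}\right)^2 .
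\]

\subsection{Interference constraints}

Given weights $w_{q,k}$, define
\[
J_q(x_q)\triangleq\sum_{k=1}^N w_{q,k}P_{q,k}^{\miss}\,p_{q,k},\qquad I_q(x_q)\triangleq J_q(x_q)-I_q^{\max},\qquad I(x)\triangleq\sum_{q=1}^QJ_q(x_q)-I^{\max}.
\]
The local constraints are $I_q(x_q)\le0$, and the global one is $I(x)\le0$.

\section{Game Theoretical Formulation}\label{sec:game}

Let $\Y_q$ be the set defined by (\ref{eq:sens}) and (\ref{eq:power}), and let $\X_q\triangleq\{x_q\in\Y_q:I_q(x_q)\le0\}$. Write $\Y=\prod_q\Y_q$ and $\Y_{-q}=\prod_{r\neq q}\Y_r$. At price $\pi$, SU $q$ maximizes $\theta_q(x)-\pi I(x)$ over $\X_q$. Up to a term that does not depend on $x_q$, this objective is
\[
V_q(x,\pi)\triangleq\theta_q(x)-\pi J_q(x_q).
\]

\noindent\textbf{Game $\G$.} A pair $(x,\pi)$ is a NE of $\G$ if each $x_q$ maximizes $V_q(\cdot,x_{-q},\pi)$ over $\X_q$, and
\[
\pi\ge0,\qquad I(x)\le0,\qquad \pi I(x)=0 .
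\]
These three conditions say that $\pi$ maximizes $\pi I(x)$ over $[0,\infty)$.

\medskip
\noindent\textbf{Game $\G_t$.} For $t>0$, a NE of the truncated game $\G_t$ is defined in the same way, except that $\pi$ maximizes $\pi I(x)$ over $[0,t]$.

\section{Solution Analysis: Nash Equilibria}\label{sec:analysis}

\subsection{Feasibility and power scaling}

As in \cite{SP13}, each $\Y_q$ is assumed nonempty. It is convex, because $P\mapsto\Phi^{-1}(1-P)$ is convex on $(0,1/2]$. It is compact, because (\ref{eq:sens}) keeps $P_q^{\fa}$ away from $0$.

The function $e^{\theta_q}$ is continuous on $\Y$ and vanishes exactly where $p_q=0$. Elsewhere $\theta_q$ is smooth. Conditions on its derivatives therefore refer to the convex set $\Y_q^+\triangleq\{x_q\in\Y_q:p_q\ne0\}$.

For $0<\rho\le1$, put $x_q^\rho\triangleq(\hat\tau_q,\rho p_q,P_q^{\fa})$. The rate $r_q$ is concave in $p_q$ and zero at $p_q=0$, so $r_q(\rho p_q,p_{-q})\ge\rho\,r_q(p)$. Hence, for all $x\in\Y$,
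\begin{equation}\label{eq:scale}
\boxed{\ x_q^\rho\in\Y_q,\qquad J_q(x_q^\rho)=\rho J_q(x_q),\qquad \theta_q(x_q^\rho,x_{-q})\ge\theta_q(x)+\log\rho.\ }
\end{equation}
Taking $\rho$ small shows that $\X_q$ contains points with $p_q\neq0$. So every best response has $p_q\ne0$.

\subsection{Existence and uniqueness of the NE}

The analysis has three steps. The first two apply (\ref{eq:scale}) to the global and to the local constraints, respectively. The third collects the results.

\subsubsection*{Step 1: Truncating the price changes nothing}

\begin{lemma}\label{lem:price}
Every NE of $\G$ has $\pi\le Q/I^{\max}$. For $t\ge Q/I^{\max}$, the games $\G$ and $\G_t$ have the same equilibria.
\end{lemma}

\begin{proof}
Let $(x,\pi)$ be a NE of either game. The deviation $x_q^\rho$ lies in $\X_q$ and is not profitable, so (\ref{eq:scale}) gives
\[
\log\rho+(1-\rho)\,\pi J_q(x_q)\le0 .
\]
Dividing by $1-\rho$ and letting $\rho\uparrow1$ yields $\pi J_q(x_q)\le1$. Summing over $q$,
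\begin{equation}\label{eq:spend}
\pi I(x)+\pi I^{\max}\le Q .
\end{equation}
In both games $\pi I(x)\ge0$, since the price $0$ is available. Thus $\pi\le Q/I^{\max}\le t$, and a NE of $\G$ is a NE of $\G_t$.

Conversely, suppose that a NE of $\G_t$ has $I(x)>0$. Then $\pi=t$, and (\ref{eq:spend}) gives $tI^{\max}<Q$, a contradiction. So $I(x)\le0$, and therefore $\pi I(x)=0$.
\end{proof}

\subsubsection*{Step 2: Existence through an exact penalty}

With $\Lambda$ as in (\ref{eq:Lambda}) and $\pi\in[0,\Lambda]$, define
\begin{equation}\label{eq:W}
W_q(x,\pi)\triangleq\min\big\{\,V_q(x,\pi),\ \ V_q(x,\Lambda)+(\Lambda-\pi)I_q^{\max}\,\big\}.
\end{equation}
The second entry equals the first minus $(\Lambda-\pi)I_q(x_q)$. So $W_q$ is given by the first entry on $\X_q$, and by the second off $\X_q$. In words, interference above the local limit is charged at price $\Lambda$.

\begin{lemma}\label{lem:penalty}
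For $x_{-q}\in\Y_{-q}$ and $\pi\in[0,\Lambda]$, the maximizers of $W_q(\cdot,x_{-q},\pi)$ over $\Y_q$ are exactly the maximizers of $V_q(\cdot,x_{-q},\pi)$ over $\X_q$.
\end{lemma}

\begin{proof}
It suffices to show that each $x_q\in\Y_q\setminus\X_q$ is strictly worse for $W_q$ than some point of $\X_q$. Let $y=J_q(x_q)/I_q^{\max}>1$ and $\rho=1/y$. Then $J_q(x_q^\rho)=I_q^{\max}$, so $x_q^\rho\in\X_q$. By (\ref{eq:scale}) and $\Lambda I_q^{\max}\ge1$,
\[
W_q(x_q^\rho,x_{-q},\pi)-W_q(x,\pi)\ \ge\ -\log y+\Lambda I_q^{\max}(y-1)\ \ge\ y-1-\log y\ >\ 0.\qedhere
\]
\end{proof}

We use the theorem of Debreu, Glicksberg and Fan \cite{D52,G52,F52}: \emph{a game with finitely many players has a NE if the strategy sets are nonempty compact convex subsets of Euclidean spaces, and each payoff is continuous in the strategy profile and quasi-concave in the player's own strategy.} The assumption that lets us apply it is
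\begin{equation}\tag{C}
V_q(\cdot,x_{-q},\mu)\ \text{ is concave on }\Y_q^+\ \text{ for all } q,\ x_{-q}\in\Y_{-q},\ \mu\in[0,\Lambda].
\end{equation}

\begin{proposition}\label{prop:exist}
Under (C), the game $\G_\Lambda$ has a NE.
\end{proposition}

\begin{proof}
Let SU $q$ maximize $e^{W_q(x,\pi)}$ over $\Y_q$, and let one more player maximize $\pi I(x)$ over $\pi\in[0,\Lambda]$. All these payoffs are continuous, and the last is linear in $\pi$. As a minimum of two concave functions, $W_q$ is concave on $\Y_q^+$. Since $e^{W_q}=0$ on the rest of $\Y_q$, the payoff $e^{W_q}$ is quasi-concave on $\Y_q$. So this game has a NE, which by Lemma~\ref{lem:penalty} is a NE of $\G_\Lambda$.
\end{proof}

\subsubsection*{Step 3: Existence and uniqueness for the game $\G$}

For $x\in\prod_q\Y_q^+$ and $\mu\in\mathbb R^Q$, let
\[
F(x,\mu)\triangleq\big(-\nabla_{x_q}\theta_q(x)+\mu_q\nabla J_q(x_q)\big)_{q=1}^Q ,
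\]
and let $A(x,\mu)$ be the Jacobian of $F$ with respect to $x$. This matrix need not be symmetric. We call it positive definite if $z^TAz>0$ for all $z\neq0$.

\begin{theorem}\label{th:main}
Let $\Lambda$ be given by (\ref{eq:Lambda}).
\begin{description}
\item[(a)] For every $t\ge Q/I^{\max}$, the equilibria of $\G_t$ and $\G$ coincide. Under (C) an equilibrium exists, and in every equilibrium all the $p_q$ are nonzero.
\item[(b)] If $A(x,\mu)$ is positive definite for all $x\in\prod_q\Y_q^+$ and $\mu\in[0,\Lambda]^Q$, then $\G$ has a NE, and all its equilibria have the same $x$-component.
\end{description}
\end{theorem}

\begin{proof}
Part (a) combines Lemma~\ref{lem:price} and Proposition~\ref{prop:exist}. For (b), see Appendix~\ref{app:unique}.
\end{proof}

\subsection{Discussion of the conditions}

We now compare Theorem~\ref{th:main} with the statement in the arXiv version of \cite{SP13}. That statement uses the Lagrangians $\mathcal L_q=-\theta_q+\lambda_qI_q+\pi I$ and the constant
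\[
\lambda^{\max}=\frac1m\sum_{q=1}^Q\frac1{D_q},\qquad m=\min_{q,k}\{I_q^{\max},\,p_{q,k}^{\max}\},
\]
where
\[
D_q=\Big(\min_k\sigma_{q,k}^2\Big)\cdot\min_k\log\left(1+\frac{p_{q,k}^{\max}}{\sigma_{q,k}^2+\sum_{r\ne q}|H_{qr}(k)|^2p_{r,k}^{\max}}\right).
\]
It makes two assertions, for a given $t>\lambda^{\max}$. In both, the hypothesis is required for all $x\in\Y$, $\lambda\in[0,\lambda^{\max}]^Q$ and $\pi\in[0,t]$.
\begin{description}
\item[(SP-a)] If each $\nabla^2_{x_q}\mathcal L_q$ is positive definite, then every NE of $\G_t$ is a NE of $\G$, and $\G$ has a NE.
\item[(SP-b)] If the Jacobian in $x$ of $(\nabla_{x_q}\mathcal L_q)_{q=1}^Q$ is positive definite, then the $x$-component of the NE of $\G$ is unique.
\end{description}

A \emph{change of units} by $\gamma>0$ multiplies all powers, masks, budgets and noise powers by $\gamma$, and divides the weights $w_{q,k}$ by $\gamma$. It leaves $\theta_q$, $J_q$, the equilibria and $\Lambda$ unchanged, but it does change $\lambda^{\max}$.

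\begin{corollary}\label{cor:printed}
(SP-a) and (SP-b) hold with any number $\ge\Lambda$ in place of $\lambda^{\max}$. They hold exactly as printed if
\begin{equation}\label{eq:norm}
\min_kp_{q,k}^{\max}\le1\ \text{ for all }q,\qquad\text{and}\qquad I^{\max}\ge m .
\end{equation}
Every instance satisfies (\ref{eq:norm}) after a change of units with $\gamma$ small enough.
\end{corollary}

\begin{proof}
See Appendix~\ref{app:printed}.
\end{proof}

Both conditions in (\ref{eq:norm}) correspond to steps of the original argument. The derivation of $\lambda^{\max}$ in \cite[App.~A]{SP13} uses $\log(1+by)\ge y\log(1+ba)$ for $b>0$ and $y\in[0,a]$, with $a$ a spectral mask. This is true only for $a\le1$. Moreover, $\lambda^{\max}$ is used to bound the price, although it does not involve $I^{\max}$. The next result shows that no other argument can establish the unrestricted statement.

\begin{proposition}\label{prop:counter}
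There is an instance that satisfies the hypotheses of both (SP-a) and (SP-b) and has no NE. There is another that satisfies them and has two equilibria with different $x$-components.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:counter}.
\end{proof}

\section{Conclusions}\label{sec:concl}

The existence and uniqueness theorem of \cite{SP13} follows from the scaling inequality (\ref{eq:scale}) and the classical theory of concave games. The proof gives a threshold $\Lambda$ that depends only on the number of SUs and the interference limits. For existence, it needs only concavity where the original assumes a positive definite Hessian. The distributed algorithms of \cite{SP13} are not treated here.

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{th:main}(b)}\label{app:unique}

The diagonal blocks of $A(x,\mu)$ are the matrices $-\nabla_{x_q}^2V_q(x,\mu_q)$. They are positive definite, so (C) holds; rivals with zero power are covered by continuity. By part (a), a NE exists.

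Let $(x^0,\pi^0)$ and $(x^1,\pi^1)$ be equilibria. Write $\Delta$ for the value at the second minus the value at the first, and suppose that $\Delta x\ne0$. By Lemmas~\ref{lem:price} and \ref{lem:penalty}, $\pi^i\le\Lambda$ and $x_q^i$ maximizes $W_q(\cdot,x^i_{-q},\pi^i)$ over $\Y_q$.

Move $x_q^i$ toward $x_q^{1-i}$. The one-sided derivative of the minimum (\ref{eq:W}) is nonpositive, and it equals the derivative of an entry that attains the minimum at $x_q^i$. Let $\mu_q^i\in\{\pi^i,\Lambda\}$ be the price in that entry, and put $\lambda_q^i=\mu_q^i-\pi^i\ge0$. Since $x_q^i\in\X_q$, the chosen entry equals the first one at $x_q^i$, which means that $\lambda_q^iI_q(x_q^i)=0$. Summing the derivative inequalities over $q$ gives
\begin{equation}\label{eq:first}
\Delta x^TF(x^0,\mu^0)\ \ge\ 0\ \ge\ \Delta x^TF(x^1,\mu^1).
\end{equation}
Next, $\Delta\mu_q=\Delta\lambda_q+\Delta\pi$, while $\lambda_q^iI_q(x_q^i)=0$ and $\pi^iI(x^i)=0$. Therefore
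\begin{equation}\label{eq:second}
\sum_q\Delta\mu_q\,\Delta J_q=-\sum_q\big[\lambda_q^1I_q(x_q^0)+\lambda_q^0I_q(x_q^1)\big]-\pi^1I(x^0)-\pi^0I(x^1)\ \ge\ 0 .
\end{equation}
For $s\in[0,1]$, the point $(x^s,\mu^s)=(x^0+s\Delta x,\ \mu^0+s\Delta\mu)$ lies in $\prod_q\Y_q^+\times[0,\Lambda]^Q$. Set
\[
\varphi(s)=\Delta x^TF(x^s,\mu^s)-\sum_q\Delta\mu_q\,J_q(x_q^s).
\]
By (\ref{eq:first}) and (\ref{eq:second}), $\varphi(1)\le\varphi(0)$. On the other hand, the terms $\Delta\mu_q\,\Delta x_q^T\nabla J_q(x_q^s)$ cancel when $\varphi$ is differentiated, leaving
\begin{equation}\label{eq:phi}
\varphi'(s)=\Delta x^TA(x^s,\mu^s)\,\Delta x>0 .
\end{equation}
This is a contradiction. \hfill$\square$

\section{Proof of Corollary~\ref{cor:printed}}\label{app:printed}

At $\pi=0$ we have $(\nabla_{x_q}\mathcal L_q)_{q=1}^Q=F(x,\lambda)$. So if $\lambda^{\max}\ge\Lambda$, the hypothesis of (SP-a) implies (C), and that of (SP-b) implies the hypothesis of Theorem~\ref{th:main}(b). Also $t>\Lambda\ge Q/I^{\max}$. Theorem~\ref{th:main} now gives all the conclusions, and the same reasoning applies to any constant $\ge\Lambda$.

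Since $\log(1+y)\le y$, we have $D_q\le p_{q,k}^{\max}$ for every $k$. Under (\ref{eq:norm}), therefore, $D_q\le1$ and $\lambda^{\max}\ge Q/m\ge\Lambda$. Finally, for small $\gamma$ all the masks are at most $\min\{1,I^{\max}\}$, which implies (\ref{eq:norm}). \hfill$\square$

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Take $Q=1$ and $N=2$, drop the user index, and let $n$ be large. Set $f=1$, $T=7$, $\hat\tau\in[1,5/2]$ and $\alpha_k=\beta=1/2$. The masks are $(2,1)$, the budget is $3$, the direct gains are $1$ and $\sigma_k^2=n$. Let
\[
\delta_1=1/n,\qquad \delta_2=n,\qquad w_1=2,\qquad w_2=1/\Phi(-2n).
\]
For a PSK primary signal with signal-to-noise ratio $\xi$, the detector constants are $a=(1+2\xi)^{-1/2}$ and $\delta=\xi a$ \cite[Sec.~2.1]{PS13}. So these values of $\delta_k$ occur in the model, with $a_1\to1$ as $n\to\infty$.

\medskip
\noindent\textbf{Step 1: The value function.} Put $u=\Phi^{-1}(1-P^{\fa})$ and $g(\hat\tau)=(7-\hat\tau^2)/14$. Write $J=c_1p_1+c_2p_2$, where $c_k=w_kP_k^{\miss}$. On $\Y$ we have $0\le u\le\hat\tau/(na_1)$, and $u=0$ is always allowed. Hence $c_1\le1$ and, uniformly on $\Y$,
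\[
c_1\to1,\qquad ne^\theta-g(\hat\tau)(p_1+p_2)\to0 .
\]
Fix $\varepsilon\in(0,1/2)$. Then $c_2\to\infty$ uniformly on $\hat\tau\le2-\varepsilon$, while $c_2\to0$ at $u=0$, $\hat\tau=2+\varepsilon$.

For $B\in[1/2,3/2]$, let $v_n(B)=\max\{\theta(x):x\in\Y,\ J(x)\le B\}$. Uniformly in $B$, the feasible points satisfy
\begin{equation}\label{eq:bounds}
ne^\theta\le g(\hat\tau)(B+1)+o(1),\qquad\text{and}\qquad ne^\theta\le g(\hat\tau)B+o(1)\ \text{ if }\hat\tau\le2-\varepsilon .
\end{equation}
The points with $u=0$ and $(\hat\tau,p_1,p_2)$ equal to $(1,B,0)$ or $(2+\varepsilon,B-\varepsilon,1)$ are feasible for large $n$. Since $\varepsilon$ is arbitrary, it follows that, uniformly in $B$,
\begin{equation}\label{eq:limit}
ne^{v_n(B)}\to\max\{g(1)B,\ g(2)(B+1)\}=\tfrac3{14}\max\{2B,\ B+1\}.
\end{equation}

\medskip
\noindent\textbf{Step 2: An instance with no NE.} The logarithm of the limit in (\ref{eq:limit}) has a convex kink at $B=1$. So for large $n$ the function $v_n$ is not concave, and it has no supergradient at some $B$. Take $I^{\max}=B$ and $I_1^{\max}>\max_\Y J$. A NE $(x,\pi)$ would give
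\[
\theta(y)\le\theta(x)+\pi\,(J(y)-B)\le v_n(B)+\pi\,(J(y)-B)\qquad\forall y\in\Y .
\]
Then $\pi$ would be a supergradient of $v_n$ at $B$. So there is no NE.

\medskip
\noindent\textbf{Step 3: An instance with two equilibria.} Take instead $I_1^{\max}=B$ and $I^{\max}>\max_\Y J$. The equilibria are the pairs $(x,0)$ with $x$ attaining $v_n(B)$. Compare (\ref{eq:limit}) with (\ref{eq:bounds}) for $\varepsilon=1/10$. For large $n$, every maximizer has $\hat\tau>3/2$ if $B=1/2$, has $\hat\tau<3/2$ if $B=3/2$, and has $\hat\tau\ne3/2$ for every $B$.

By (\ref{eq:scale}), the compact feasible set varies continuously with $B$. If the maximizer of $e^\theta$ were unique for every $B$, it would therefore be continuous in $B$, contradicting the intermediate value theorem. So some $B$ has two maximizers.

\medskip
\noindent\textbf{Step 4: The printed hypotheses.} Fix either instance. On $\Y^+$, the matrix $-\nabla^2\theta$ is block diagonal, with blocks bounded below by
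\[
\tfrac27,\qquad \operatorname{diag}\big((n+p_k^{\max})^{-2}\big)\big/\textstyle\max_\Y r,\qquad 1 .
\]
Since $\nabla^2J$ is bounded on $\Y$, there is a $t>0$ such that $-\nabla^2\theta+\mu\nabla^2J$ is positive definite for all $\mu\in[0,2t]$.

A change of units by $\gamma\ge1$ preserves this property and the equilibria. It multiplies $D_1$ by $\gamma$ and does not decrease $m$, so $\lambda^{\max}<t$ for large $\gamma$. Then $\lambda+\pi\le2t$ throughout the range in (SP-a) and (SP-b). Their hypotheses, which coincide for $Q=1$, are thus satisfied. \hfill$\square$

\end{document}
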